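\documentclass[a4paper]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\USV}{\mathsf{USV}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Rec}{\textsc{Rec}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Proof that Recognition of Unit Square Visibility Graphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A unit square visibility graph records the horizontal and vertical lines of sight among disjoint unit squares in the plane. Casel, Fernau, Grigoriev, Schmid and Whitesides proved that recognising these graphs is $\NP$-complete. We give a much shorter proof. Its key step is that the neighbours of any vertex can be covered by six disjoint paths avoiding that vertex, which leads directly to a reduction from the Hamiltonian path problem.
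\end{abstract}

\section{Introduction}

In a visibility representation of a graph, the vertices are geometric objects, and two of them are adjacent exactly if they can see each other. We consider the case where the objects are axis-parallel unit squares and the lines of sight are horizontal or vertical. The graphs with such a representation are the \emph{unit square visibility graphs}.

Models of this kind go back to VLSI design. The graphs of vertical visibilities among horizontal bars have a simple characterisation in terms of planarity~\cite{TamTol86,Wis85}, whereas recognition is $\NP$-complete for rectangles of arbitrary sizes that see each other in both directions~\cite{She96}. The study of unit squares was begun by Dean, Ellis-Monaghan, Hamilton and Pangborn~\cite{DeaEHP08}, who characterised the representable trees, complete graphs and complete bipartite graphs.

The recognition problem for unit squares was shown to be $\NP$-complete by Casel, Fernau, Grigoriev, Schmid and Whitesides~\cite{CasFGSW17} (see~\cite{CasFGSW23} for the journal version). They reduce from not-all-equal $3$-satisfiability and show that a chain of $K_4$'s, together with the literal gadgets attached to it, has an essentially unique layout. This takes a classification of the layouts of $K_4$ and several long case analyses. The main obstacle is that an unwanted visibility may always be blocked by further squares.

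We reprove their theorem without determining the layout of any gadget. The squares met by a line in general position form a path in the graph, and blocking squares are just further vertices of this path. With four such lines, we cover the neighbourhood of any vertex $u$ by six disjoint paths that avoid $u$. If five neighbours of $u$ are leaves, then one path has to visit all the others, and we use it to encode a Hamiltonian path.

Several ingredients come from earlier work. Reading a path off a line is an argument used in~\cite{DeaEHP08}, where it is also shown that every vertex of degree at least $7$ lies on a cycle; our covering lemma refines this fact. Our layout combines the representation of $K_{1,6}$ from~\cite{DeaEHP08} with the staircase, including its blocking squares, by which~\cite{CasFGSW17} shows that degrees are unbounded. Hamiltonicity of cubic graphs was used to prove hardness of representation problems by West and Shmoys~\cite{WesShm84} for interval numbers, and by Feng, Ge, West and Yang~\cite{FenGWY21} for bar visibility numbers of digraphs. Subdividing the edges of a graph and joining a new vertex to the original ones is the construction that Chakraborty and Gajjar~\cite{ChaGaj21} use for intersection graphs of segments and curves.

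The only result we use without proof is the hardness of the Hamiltonian path problem (Theorem~\ref{thm:ham}). Three routine verifications are carried out in the Appendix.

\section{Preliminaries}

Graphs are finite, simple and undirected, $N(u)$ is the set of neighbours of a vertex $u$, and a path may consist of a single vertex.

We use the model of~\cite{CasFGSW17}. A \emph{layout} is a finite set of closed, pairwise disjoint, axis-parallel unit squares, and the \emph{position} of a square is its lower left corner. Two squares \emph{see} each other if some closed non-degenerate axis-parallel rectangle has one side in the first square, has the opposite side in the second, and meets no other square. A layout $\{R_v \mid v \in V\}$ \emph{represents} the graph $G = (V,E)$ if, for all distinct $v, w \in V$, the squares $R_v$ and $R_w$ see each other exactly when $\{v,w\} \in E$. We write $\USV$ for the class of graphs represented by layouts, and $\Rec(\USV)$ for the problem of deciding whether a given graph is in $\USV$.

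A horizontal or vertical line is \emph{generic} for a layout if it contains no side of a square. The squares that it meets are linearly ordered along it, and the definition of visibility can be restated as follows.

\begin{proposition}\label{prop:lines}
Two squares see each other if and only if they are consecutive on some generic line. In particular, the squares met by a generic line, taken in order, form a path in the represented graph.
\end{proposition}

Our reduction starts from the following classical result.

\begin{theorem}[{\cite{GarJohTar76}; see \cite[Problem GT39]{GarJoh79}}]\label{thm:ham}
It is $\NP$-complete to decide whether a graph of maximum degree at most $3$ has a Hamiltonian path, even if the graph is planar.
\end{theorem}

\section{Unit Square Visibility Graphs}

A square can have arbitrarily many neighbours, but they all lie on a few lines.

\begin{lemma}\label{lem:six}
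Let $G \in \USV$ and let $u$ be a vertex of $G$. Then there are at most six vertex-disjoint paths in $G - u$ that together contain $N(u)$.
\end{lemma}

\begin{proof}
Take a layout for $G$ with $R_u = [0,1]^2$, and let $Q = [-\varepsilon, 1-\varepsilon]^2$ be a slightly shifted copy of $R_u$. For all sufficiently small $\varepsilon > 0$,
\begin{enumerate}
\item[(i)] the four lines through the sides of $Q$ are generic,
\item[(ii)] $Q$ meets no square of the layout other than $R_u$, and
\item[(iii)] for each $v \in N(u)$, the square $R_v$ meets the horizontal or the vertical strip spanned by $Q$.
\end{enumerate}
Indeed, (i) excludes only finitely many values of $\varepsilon$, (ii) holds because the squares are closed and disjoint, and (iii) holds because $R_v$ meets $\mathbb{R} \times (0,1)$ or $(0,1) \times \mathbb{R}$.

By (i) and Proposition~\ref{prop:lines}, each of the four lines gives a (possibly empty) path in $G$. The strips have width $1$, so by (iii) every neighbour of $u$ is on one of these paths.

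No square other than $R_u$ meets two of the lines. If it met two parallel ones, which are at distance $1$, then it would have its sides on them, contrary to (i). If it met two perpendicular ones, then it would contain their crossing point, which is a corner of $Q$, contrary to (ii).

Finally, $R_u$ meets only the two lines $x = 1-\varepsilon$ and $y = 1-\varepsilon$. Deleting $u$ splits each of their paths into at most two, so at most six disjoint paths remain.
\end{proof}

\subsection{The Recognition Problem}

We begin with membership in $\NP$. As in~\cite{CasFGSW17}, the reason is that the positions can be taken from a grid of polynomial size.

\begin{theorem}\label{thm:np}
$\Rec(\USV) \in \NP$.
\end{theorem}

For the hardness, let $G = (V,E)$ be a graph of maximum degree at most $3$ with $n \geq 2$ vertices. We transform it into a graph $G'$ in two steps:
\begin{itemize}
\item replace every edge $\{v,w\} \in E$ by a path $v, s_{v,w}, s_{w,v}, w$ with two new inner vertices,
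\item add vertices $u, z_1, \ldots, z_5$, and join $u$ to $z_1, \ldots, z_5$ and to all vertices of $V$.
\end{itemize}

Suppose that $G$ has a Hamiltonian path $v_1, \ldots, v_n$. We lay out its subdivision as a staircase above $R_u$, and we route each remaining edge through a column of its own, to the left or to the right of the staircase (see Figure~\ref{fig:layout}).

More precisely, let $F = \{f_1, \ldots, f_q\}$ be the set of edges of $G$ that are not on the Hamiltonian path. In the graph $(V,F)$, the vertices $v_1$ and $v_n$ have degree at most $2$ and all others have degree at most $1$, so this graph is a disjoint union of paths. By alternating along these paths, we choose signs $\sigma_1, \ldots, \sigma_q \in \{-1,1\}$ such that edges of $F$ with a common endpoint have different signs. With $a_i = \frac{i}{2n} - 1$, the positions of the squares are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.35}
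\begin{tabular}{l|l|l}
vertices & positions & for \\ \hline
$u$ & $(0,0)$ & \\
$z_1,\ z_2$ & $(0,-2),\ (\frac12, 2)$ & \\
$z_3,\ z_4,\ z_5$ & $(-3,0),\ (2,\frac12),\ (4,-\frac12)$ & \\
$v_i$ & $(a_i, 6i)$ & $1 \leq i \leq n$ \\
$s_{v_i,v_{i+1}},\ s_{v_{i+1},v_i}$ & $(a_i, 6i+2),\ (a_i, 6i+4)$ & $1 \leq i < n$ \\
$s_{v_i,v_j},\ s_{v_j,v_i}$ & $(\sigma_k(2k+4), 6i),\ (\sigma_k(2k+4), 6j)$ & $f_k = \{v_i,v_j\}$
\end{tabular}
\end{center}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.38, font=\scriptsize]
\foreach \i/\j/\x in {1/3/6, 1/4/-8, 2/4/10}{
  \draw[densely dashed] ({\i/8-0.5},{6*\i+0.5}) -- ({\x+0.5},{6*\i+0.5})
     -- ({\x+0.5},{6*\j+0.5}) -- ({\j/8-0.5},{6*\j+0.5});
  \draw[fill=white] ({\x},{6*\i}) rectangle ++(1,1);
  \draw[fill=white] ({\x},{6*\j}) rectangle ++(1,1);
}
\foreach \i in {1,2,3,4}{
  \draw[gray, very thin] ({(\i-0.5)/8},1) -- ({(\i-0.5)/8},{6*\i});
  \draw[fill=black!25] ({\i/8-1},{6*\i}) rectangle ++(1,1);
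  \node at ({\i/8-1.7},{6*\i-0.2}) {$v_{\i}$};
}
\foreach \i in {1,2,3}{
  \draw[fill=white] ({\i/8-1},{6*\i+2}) rectangle ++(1,1);
  \draw[fill=white] ({\i/8-1},{6*\i+4}) rectangle ++(1,1);
}
\foreach \x/\y/\lab in {0/0/u, 0/-2/z_1, 0.5/2/z_2, -3/0/z_3, 2/0.5/z_4, 4/-0.5/z_5}{
  \draw[fill=white] (\x,\y) rectangle ++(1,1);
  \node at ({\x+0.5},{\y+0.5}) {$\lab$};
}
\node at (7.3,9.5) {$f_1$};
\node at (-8.3,15.5) {$f_2$};
\node at (11.3,18.5) {$f_3$};
\end{tikzpicture}
\caption{The layout of $G'$ for $G = K_4$. Unlabelled white squares are subdivision vertices. Thin lines show how $R_u$ sees the grey squares, and dashed lines show the subdivided edges of $F$.}
\label{fig:layout}
\end{figure}

Each step of the staircase projects a little further to the right than the steps below it, so $R_u$ sees every $R_{v_i}$. The subdivision squares of the staircase are hidden from $R_u$, because each is exactly above some $R_{v_i}$. Listing all generic lines, as we do in the Appendix, confirms that this layout represents $G'$.

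\begin{lemma}\label{lem:layout}
If $G$ has a Hamiltonian path, then $G' \in \USV$.
\end{lemma}

The converse needs no geometry beyond Lemma~\ref{lem:six}.

\begin{lemma}\label{lem:path}
If $G' \in \USV$, then $G$ has a Hamiltonian path.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:six}, at most six paths of $G' - u$ cover $N(u) = V \cup \{z_1, \ldots, z_5\}$. The vertices $z_1, \ldots, z_5$ are isolated in $G' - u$, so they use up five of these paths. Hence a single path of $G' - u$ contains all of $V$. If $v, w \in V$ occur on it with no vertex of $V$ between them, then the part between them is $v, s_{v,w}, s_{w,v}, w$, and so $\{v,w\} \in E$. Thus the vertices of $V$, in the order of their occurrence, form a Hamiltonian path of $G$.
\end{proof}

\begin{theorem}\label{thm:main}
$\Rec(\USV)$ is $\NP$-complete.
\end{theorem}

\begin{proof}
Membership in $\NP$ is Theorem~\ref{thm:np}. The graph $G'$ can be computed from $G$ in polynomial time, so hardness follows from Theorem~\ref{thm:ham} and Lemmas~\ref{lem:layout} and~\ref{lem:path}.
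\end{proof}

The reduction is linear, since $G'$ has $n + 2|E| + 6 \leq 4n + 6$ vertices. Therefore an algorithm for $\Rec(\USV)$ that is subexponential in the number of vertices would give one for the Hamiltonian path problem in graphs of maximum degree $3$.

\section{Conclusions}

The instances produced by the reduction are very sparse. Distinct vertices of $V$ have distance at least $3$ in $G' - u$, so $G'$ has no cycle of length less than $5$, and $G' - u$ is planar whenever $G$ is. Consequently, $\Rec(\USV)$ stays $\NP$-complete for graphs of girth at least $5$ that become planar and of maximum degree at most $3$ after one vertex is deleted.

Casel et al.~\cite{CasFGSW17} also ask for the complexity of recognising \emph{weak} unit square visibility graphs, where a visibility need not be an edge. Our argument does not answer this question: the star $K_{1,7}$ is a weak unit square visibility graph, so Lemma~\ref{lem:six} fails for that class.

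\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:lines}}

\begin{proof}
Suppose that a rectangle $S$ witnesses that $R$ and $R'$ see each other. All but finitely many of the axis-parallel lines that cross $S$ from its side in $R$ to its side in $R'$ are generic. On such a line $R$ and $R'$ are consecutive, because $S$ meets no other square.

Conversely, let $R$ and $R'$ be consecutive on a generic line $\ell$. Take a closed strip around $\ell$ that is so thin that every square either crosses it completely or misses it. The part of this strip between $R$ and $R'$ is a non-degenerate rectangle that meets no other square.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:np}}

\begin{proof}
Consider $n$ unit squares with positions $(x_v,y_v)$. Whether they are disjoint and, by Proposition~\ref{prop:lines}, which of them see each other depends only on the order (including ties) of the $2n$ numbers $x_v, x_v+1$ and on that of the $2n$ numbers $y_v, y_v+1$.

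We modify the $x_v$ without changing the first order. Whenever two consecutive values among the $x_v$ differ by more than $2$, we shift all squares to the right of this gap to the left until the difference is $2$. After a translation, $0 \leq x_v \leq 2n-2$ for all $v$. Next we replace each $x_v$ by $\lfloor x_v \rfloor + r_v/n$, where $r_v \in \{0, \ldots, n-1\}$ is the number of distinct fractional parts of $x$-coordinates that are smaller than the fractional part of $x_v$. This preserves the order, since numbers are compared first by their integer parts and then by their fractional parts. We treat the $y_v$ in the same way.

Hence every $n$-vertex graph in $\USV$ has a layout whose coordinates are multiples of $1/n$ in $[0,2n]$. We guess such positions, check disjointness, and compute the represented graph by inspecting one generic line between each two consecutive numbers of either order. This takes polynomial time.
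\end{proof}

\subsection*{Proof of Lemma~\ref{lem:layout}}

\begin{proof}
We use the positions from the table and identify vertices with their squares. Let $P$ be the path of $G'$ obtained by subdividing $v_1, \ldots, v_n$.

\emph{Disjointness.} We partition the squares into rows. One row is $\{z_3, u, z_4, z_5\}$. For each $i$, there is a row consisting of $v_i$ and the squares $s_{v_i,w}$ with $\{v_i,w\} \in F$; by the choice of signs, it has at most one square on each side of $v_i$. Every other square is a row by itself. Squares in different rows have disjoint $y$-projections, and squares in the same row have disjoint $x$-projections. So the squares form a layout, and by Proposition~\ref{prop:lines} it remains to list the consecutive pairs on generic lines.

\emph{Horizontal lines.} A generic line $y = c$ that meets at least two squares meets
\begin{itemize}
\item $z_3, u, z_5$, if $0 < c < \frac12$,
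\item $z_3, u, z_4$, if $\frac12 < c < 1$,
\item the row of $v_i$, if $6i < c < 6i+1$.
\end{itemize}
This gives exactly the edges $\{u,z_3\}$, $\{u,z_4\}$, $\{u,z_5\}$, and the edges $\{v, s_{v,w}\}$ with $\{v,w\} \in F$.

\emph{Vertical lines.} The squares $u, z_1, z_2$ and those of $P$ lie in the strip $-1 < x \leq \frac32$, and all other squares lie outside it. Outside the strip, two squares have intersecting $x$-projections only if they subdivide the same edge of $F$, and then their projections are equal. This gives exactly the edges $\{s_{v,w}, s_{w,v}\}$ with $\{v,w\} \in F$.

Along $P$, the $y$-coordinates increase and the $x$-coordinates do not decrease. The square $v_i$ and, for $i < n$, the next two squares of $P$ have their left sides at $a_i < 0$ and their right sides at $\frac{i}{2n} \in (0,\frac12]$. So a generic line $x = c$ inside the strip meets, from bottom to top,
\begin{itemize}
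\item a possibly empty initial segment of $P$, if $c < 0$,
\item $z_1$, $u$ and then the part of $P$ from $v_i$ to $v_n$, if $\frac{i-1}{2n} < c < \frac{i}{2n}$ with $1 \leq i \leq n$,
\item $z_1, u, z_2$, if $\frac12 < c < 1$,
\item only $z_2$, if $c > 1$.
\end{itemize}
This gives exactly the edges of $P$, the edges $\{u,z_1\}$ and $\{u,z_2\}$, and all edges $\{u,v_i\}$.

Together, the edges listed are precisely the edges of $G'$.
\end{proof}

\end{document}
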